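\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rk}{\mathcal{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ns}{\nabla^{\rm sym}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step \textbf{(#1)}. (#2)}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp energy barriers for boundary nucleation]{Sharp energy barriers for boundary nucleation in two-well models with and without gauge invariance}
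\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants depending only on the dimension, the least elastic plus interfacial energy of an inclusion of volume $V$ in a half-space with free boundary. For the model without gauge invariance, our law is uniform in the angle between the rank-1 direction and the normal to the boundary, and confirms a conjecture of Tribuzio and Zemas. In geometrically linearised elasticity their dichotomy of exponents becomes a trichotomy, with a new bending regime of energy $V^{(5d-5)/(5d-1)}$. Both laws hold in every dimension $d\geq2$ and for every stress-free strain, compatible or not. Under a smallness condition on the strain, the second law extends to the frame-indifferent model with compatible wells.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nucleus of martensite has to pay for the interface that separates it from the surrounding austenite and for the elastic distortion that it causes. Near a free surface there is less material to distort, so nucleation may be cheaper there than in the bulk. How much cheaper depends on the orientation of the surface relative to the planes along which the two phases fit together.

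For a model without gauge invariance, Tribuzio and Zemas \cite{TZ} showed that a flat surface changes the exponent of the minimal energy for exactly one orientation. Their upper and lower bounds do not match as this orientation is approached, and they conjectured that the upper bound has the correct behaviour. In this paper we prove that conjecture. We also remove the restriction to rank-1 connected wells, and solve the corresponding problem in linearised elasticity.

\subsection{Variational models for elastic inclusions}
In the variational theory of martensitic transformations \cite{BJ,KM}, each phase corresponds to a well of the elastic energy density. Let $\chi$ be the indicator function of the martensite, $F$ its stress-free strain and $u$ the displacement. The simplest energy for a body $\Omega\subset\R^d$ is
\begin{equation}\label{eq:intro}
\int_\Omega|\nabla u-\chi F|^2\d x+\eps|D\chi|(\Omega)\,,
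\end{equation}
to be minimised under the constraint $\int_\Omega\chi=V$. In linearised elasticity, which is invariant under infinitesimal rotations, $\nabla u$ is replaced by its symmetric part $\ns u$. For this overview we take $\eps=|F|=1$ and $V\geq1$.

\smallskip
\noindent{\em Inclusions in the bulk:} for $\Omega=\R^d$ and a compatible strain $F$, Kn\"upfer and Kohn \cite{KK} proved that the minimal linearised energy is of order $V^{\frac{2d-2}{2d-1}}$, which is achieved by a thin lens. R\"uland and Tribuzio \cite{RT} obtained the same law for \eqref{eq:intro} with $F$ of rank one. They found the smaller order $V^{\frac{3d-3}{3d-1}}$ when a second variant allows for self-accommodation.

\smallskip
\noindent{\em Inclusions in a half-space:} let $\Omega$ be a half-space with normal $\xi$, let $F=b\otimes n$, and let $\theta$ be the sine of the angle between $n$ and $\xi$. By \cite[Theorem 2.1]{TZ}, the infimum of \eqref{eq:intro} is of order $V^{\frac{3d-3}{3d-1}}$ if $\theta=0$. If $\theta>0$ it is of order $V^{\frac{2d-2}{2d-1}}$, with constants depending on $\theta$. The lower bound there has the prefactor $\theta^6$ for $d=2$ and $\theta^{2d+6}$ for $d\geq3$ \cite[Remark 4.1]{TZ}. For large $V$ the upper bound has the prefactor $\theta^{\frac{d-1}{2d-1}}$ \cite[Proposition 4.3]{TZ}, which is conjectured to be optimal in \cite[Remark 4.5]{TZ}.

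\smallskip
\noindent{\em Description of the main results:} we show that, with purely dimensional constants, the infimum is of order
\[
V^{\frac{3d-3}{3d-1}}+\theta^{\frac{d-1}{2d-1}}V^{\frac{2d-2}{2d-1}}\,.
\]
In linearised elasticity a compatible strain is a multiple of $\frac12(a\otimes n+n\otimes a)$ and has two interface normals, $a$ and $n$. If $\theta\leq\beta$ are the sines of their angles with $\xi$, the law becomes
\[
V^{\frac{5d-5}{5d-1}}+\beta^{\frac{2d-2}{3d-1}}V^{\frac{3d-3}{3d-1}}+(\theta\beta^2)^{\frac{d-1}{2d-1}}V^{\frac{2d-2}{2d-1}}\,.
\]
The reason for the difference is that the material between the nucleus and the surface is a thin plate, which is now free to bend. In both models an arbitrary $F$ contributes one more term, linear in $V$. Finally, we prove the second law for the $SO(d)$-invariant energy with compatible wells, provided the strain is small enough. For that model the case of finite strain is left open.

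All these results rest on one inequality between elastic energy, perimeter and volume (Proposition \ref{prop:lower}). To prove it we integrate the strain along segments issuing from a point. Segments orthogonal to $n$ do not see the inclusion, and they control the components of $u$ orthogonal to $n$. Along other segments the contribution of the inclusion has a sign, which gives one-sided bounds for $u\cdot n$ from both sides. The resulting pointwise estimate on $u$ limits the amount of martensite on transversal segments. No covering argument or induction on the dimension is needed.

\subsection{Relations to the literature and other quantitative results}
Nucleation barriers for the cubic-to-tetragonal transformation were found in \cite{KKO} in the bulk and in \cite{BG} at corners. Nuclei of prescribed shape are studied in \cite{CDMZ}. The frame-indifferent analogue of \cite{KK} was proved in \cite{AKKR} in the whole plane.

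Our exponent $\frac{5d-5}{5d-1}$ has a counterpart for microstructures in a fixed domain. There, Chan and Conti \cite{CC} discovered that the energy can scale as $\eps^{4/5}$ rather than $\eps^{2/3}$ when the wells have only one rank-1 connection. We refer to \cite{RRTT} for higher order operators, to \cite{PF} for incompatible wells and to \cite{CM} for general domains.

Several of our ingredients have a history. Integrating the strain along the sides of suitable figures underlies the cage arguments of \cite{KK,TZ} and the two-well rigidity estimates of \cite{CS,ChC}. The anisotropic rescaling in Section \ref{sec:lower} is the usual one of linear plate theory. Our competitor is the lens of \cite{KK,TZ} with a Kirchhoff--Love correction, a device also used in \cite{CC}. In particular, the upper bound for \eqref{eq:intro} with $F$ of rank one is due to \cite{TZ}.

\smallskip
\textit{Plan of the paper.} Section \ref{sec:setting} contains the precise statements. The lower bound for the elastic energy is proved in Section \ref{sec:lower}. In Section \ref{sec:compatible} we construct the competitor and obtain the two linear laws for compatible wells. Section \ref{sec:incompatible} deals with general $F$, and Section \ref{sec:nonlinear} with frame indifference. The elementary choice of directions used in Section \ref{sec:lower} is made in Appendix \ref{sec:directions}.

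\subsection{Notation and Preliminaries}
Throughout, $d\geq2$, and a constant is \emph{universal} if it depends only on $d$. The symbols $\lesssim$, $\gtrsim$, $\sim$ always refer to universal constants. For $\xi\in\S^{d-1}$ we write
\[
\Pi_{\xi,+}:=\{x\in\R^d\colon x\cdot\xi>0\}\,,\qquad \R^d_+:=\Pi_{e_d,+}\,,\qquad \pi_\xi p:=p-(p\cdot\xi)\xi\,.
\]
We set $\sym X:=\frac12(X+X^t)$, $a\odot n:=\sym(a\otimes n)$, $t_\pm:=\max\{\pm t,0\}$ and $\N_0:=\{0,1,2,\dots\}$. Matrices carry the Frobenius norm, $\L^d$ is Lebesgue measure, and $\|\cdot\|_p$ is the $L^p$-norm on the half-space under consideration.

We use one-dimensional slicing of $BV$ functions \cite[Section 3.11]{AFP}, and the relative isoperimetric inequality $\|\chi\|_1^{(d-1)/d}\lesssim|D\chi|(\R^d_+)$ for $\chi\in BV(\R^d_+;\{0,1\})$. We also use the Korn--Poincar\'e inequality in $L^1$ \cite{Temam,ACD}: if $Q$ is a cube of side $10$ and $u\in H^1(Q;\R^d)$, there is an affine map $r$ with $\ns r=0$ such that
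\begin{equation}\label{eq:KP}
\|u-r\|_{L^1(Q)}\lesssim\|\ns u\|_{L^1(Q)}\,.
\end{equation}

\section{Setting and statement of the main results}\label{sec:setting}

For $\eps,V>0$ and $\xi\in\S^{d-1}$, the admissible pairs are
\[
\mathcal A_\xi(V):=\big\{(u,\chi)\in H^1(\Pi_{\xi,+};\R^d)\times BV(\Pi_{\xi,+};\{0,1\})\colon \|\chi\|_1=V\big\}\,.
\]
We consider the energies
\begin{align*}
\E_\eps(u,\chi)&:=\|\nabla u-\chi F\|_2^2+\eps|D\chi|(\Pi_{\xi,+})\,,\\
\E^{\rm sym}_\eps(u,\chi)&:=\|\ns u-\chi F\|_2^2+\eps|D\chi|(\Pi_{\xi,+})\,,\\
\E^{\rm nl}_\eps(u,\chi)&:=\big\|\dist\big(I+\nabla u,\,SO(d)(I+2\chi F)^{1/2}\big)\big\|_2^2+\eps|D\chi|(\Pi_{\xi,+})\,,
\end{align*}
where $F$ is symmetric in the last two and $I+2F$ is positive definite in the last. Their infima over $\mathcal A_\xi(V)$ are denoted by $E_\eps(V)$, $E^{\rm sym}_\eps(V)$ and $E^{\rm nl}_\eps(V)$. In each theorem below, $\kappa\sim|F|$ is the size of the strain, and
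\begin{equation}\label{eq:Rk}
\Rk_k:=\eps^{\frac{(k-1)d}{kd-1}}\,\kappa^{\frac{2d-2}{kd-1}}\,V^{\frac{kd-k}{kd-1}}\,,\qquad k=2,3,5\,.
\end{equation}

\begin{theorem}[\bf Barrier without gauge invariance]\label{thm:grad}
Let $F=\sum_{i=1}^ds_i\,b_i\otimes n_i$ be a singular value decomposition of $F\in\R^{d\times d}\setminus\{0\}$, with $s_1\geq\dots\geq s_d\geq0$. Set $\kappa:=s_1$, $\varrho:=s_2$ and $\theta:=|\pi_\xi n_1|$. Then for all $\eps,V>0$,
\begin{equation}\label{eq:law-grad}
E_\eps(V)\sim\eps V^{\frac{d-1}{d}}+\Rk_3+\theta^{\frac{d-1}{2d-1}}\Rk_2+\varrho^2V\,.
\end{equation}
\end{theorem}

Now let $F\neq0$ be symmetric, with eigenvalues $\gamma_1\geq\dots\geq\gamma_d$ and orthonormal eigenvectors $p_1,\dots,p_d$. Set
\begin{equation}\label{eq:data}
\begin{gathered}
\kappa:=(\gamma_1)_++(\gamma_d)_-\,,\qquad \varrho:=\max\{(\gamma_2)_+,(\gamma_{d-1})_-\}\,,\\
\{a,n\}:=\Big\{\kappa^{-1/2}\Big(\sqrt{(\gamma_1)_+}\,p_1\pm\sqrt{(\gamma_d)_-}\,p_d\Big)\Big\}\,.
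\end{gathered}
\end{equation}
The unit vectors $a$ and $n$ may be parallel. We label them so that
\begin{equation}\label{eq:angles}
\theta:=|\pi_\xi n|\leq\beta:=|\pi_\xi a|\,.
\end{equation}
The eigenvalues of $F-\kappa\,a\odot n$ are $-(\gamma_1)_-,\gamma_2,\dots,\gamma_{d-1},(\gamma_d)_+$, and the largest of their moduli is $\varrho$. We call $F$ \emph{compatible} if $\varrho=0$, that is, if $F=\kappa\,a\odot n$.

\begin{theorem}[\bf Barrier in linearised elasticity]\label{thm:sym}
For every symmetric $F\neq0$ and all $\eps,V>0$, with the notation \eqref{eq:data}--\eqref{eq:angles},
\begin{equation}\label{eq:law-sym}
E^{\rm sym}_\eps(V)\sim\eps V^{\frac{d-1}{d}}+\Rk_5+\beta^{\frac{2d-2}{3d-1}}\Rk_3+(\theta\beta^2)^{\frac{d-1}{2d-1}}\Rk_2+\varrho^2V\,.
\end{equation}
\end{theorem}

To describe the optimal lens, we introduce the dimensionless volume $\mu:=\kappa^{2d}\eps^{-d}V$, the coefficients $(\alpha_2,\alpha_3,\alpha_5):=(\theta\beta^2,\beta^2,1)$, and
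\begin{equation}\label{eq:star}
\lambda_k:=(\alpha_k^d\,\mu)^{-\frac1{kd-1}}\in(0,\infty]\,,\qquad \lambda_*:=\min\{1,\lambda_2,\lambda_3,\lambda_5\}\,,\qquad L_*:=(V/\lambda_*)^{1/d}\,.
\end{equation}
The lens will have diameter of order $L_*$ and aspect ratio $\lambda_*$.

\begin{theorem}[\bf Frame-indifferent barrier at small strain]\label{thm:nl}
There is a universal $c_*\in(0,\frac1{16}]$ with the following property. Let $F=\kappa\,a\odot n$ be compatible, with $\theta,\beta$ as in \eqref{eq:angles}, and suppose that
\begin{equation}\label{eq:small}
\kappa\leq c_*(\theta+\lambda_*)(\beta+\lambda_*)\,.
\end{equation}
Then $E^{\rm nl}_\eps(V)\sim E^{\rm sym}_\eps(V)$. In particular, this holds for all $\eps,V>0$ if $\kappa\leq c_*\theta\beta$.
\end{theorem}

For $\varrho=0$ and $\mu\geq1$, Theorem \ref{thm:grad} says that the upper bound in \cite[Proposition 4.3]{TZ} is sharp for every angle and every volume. The transition between $\Rk_3$ and $\Rk_2$ therefore takes place at $\theta\sim\mu^{-1/(3d-1)}$.

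For a fixed compatible $F$ and $V\to\infty$, Theorem \ref{thm:sym} gives a trichotomy:
\begin{itemize}
\item[(i)] if neither interface normal is parallel to $\xi$, the energy grows like $V^{\frac{2d-2}{2d-1}}$;
\item[(ii)] if $F=\kappa\,a\odot\xi$ with $a\neq\pm\xi$, it grows like $V^{\frac{3d-3}{3d-1}}$;
\item[(iii)] if $F=\pm\kappa\,\xi\otimes\xi$, it grows like $V^{\frac{5d-5}{5d-1}}$.
\end{itemize}
In three dimensions these exponents are $\frac45$, $\frac34$ and $\frac57$. The dependence on the angle also feels the gauge invariance: for $F=\pm\kappa\,n\otimes n$ the prefactor of $\Rk_2$ is $\theta^{\frac{3d-3}{2d-1}}$.

Rotating both $x$ and $u$, we assume from now on that $\xi=e_d$. In the setting of Theorem \ref{thm:grad} we write $n:=n_1$ and use \eqref{eq:star} with $\beta:=1$. For $\lambda\in(0,1]$ let
\begin{equation}\label{eq:psi}
\psi(\lambda):=\lambda(\theta+\lambda)(\beta+\lambda)^2\sim\alpha_2\lambda+\alpha_3\lambda^2+\alpha_5\lambda^4\,,
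\end{equation}
where we used $\theta\lambda^2\leq\beta\lambda^2\leq\beta^2\lambda+\lambda^3$. The inequality $\kappa^2V\alpha_k\lambda^{k-1}\leq\eps(V/\lambda)^{\frac{d-1}d}$ is equivalent to $\lambda\leq\lambda_k$, with equality at $\lambda=\lambda_k$. Hence
\begin{equation}\label{eq:balance}
\kappa^2V\psi(\lambda_*)\lesssim\eps L_*^{d-1}\,,\qquad\text{and}\qquad \kappa^2V\psi(\lambda_*)\sim\eps L_*^{d-1}\ \text{ if }\lambda_*<1\,.
\end{equation}
Moreover $\Rk_k=\eps V^{\frac{d-1}d}\mu^{\frac{d-1}{d(kd-1)}}$, so that
\[
\eps L_*^{d-1}=\max\Big\{\eps V^{\frac{d-1}d},\ \max_{k=2,3,5}\alpha_k^{\frac{d-1}{kd-1}}\Rk_k\Big\}\,,\qquad \Rk_5\leq\max\{\eps V^{\frac{d-1}d},\Rk_3\}\,.
\]
Thus the right-hand sides of \eqref{eq:law-grad} and \eqref{eq:law-sym} are both comparable to
\begin{equation}\label{eq:target}
\eps L_*^{d-1}+\varrho^2V\,.
\end{equation}

\section{Lower bounds for the elastic energy}\label{sec:lower}

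In this section $a,n\in\S^{d-1}$, $\theta:=|\pi_{e_d}n|$ and $\beta:=|\pi_{e_d}a|$. We consider $(u,\chi)\in\mathcal A_{e_d}(V)$ and matrix fields $f\in L^2(\R^d_+)$, $q\in L^1(\R^d_+)$ such that
\begin{equation}\label{eq:decomp}
\ns u=\chi\,a\odot n+f+q\,.
\end{equation}
The term $q$ is needed only for Theorem \ref{thm:nl}.

\begin{proposition}\label{prop:lower}
There is a universal $c_0\in(0,1)$ with the following property. Assume \eqref{eq:decomp} and $\theta\leq\beta$. Let $L>0$ and $\lambda:=V/L^d$. If
\begin{equation}\label{eq:hyp}
|D\chi|(\R^d_+)\leq c_0L^{d-1}\qquad\text{and}\qquad\|q\|_1\leq c_0V(\theta+\lambda)(\beta+\lambda)\,,
\end{equation}
then $\lambda<1$ and $\|f\|_2^2\gtrsim V\psi(\lambda)$.
\end{proposition}

We first prove a normalised version, to which the general case will be reduced by stretching the variable $x_d$. This stretching distorts the perimeter, so it is important that the next lemma involves only one directional derivative $D_v\chi$. Below, $c_1$ is the universal constant of Lemma \ref{lem:directions}(i).

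\begin{lemma}\label{lem:core}
There is a universal $\delta\in(0,1)$ with the following property. Assume \eqref{eq:decomp}, and suppose that $H:=V/\delta$ satisfies $H\leq1$ and $\beta+H\geq\frac12$. Suppose also that there is $v\in\R^d$ with
\begin{equation}\label{eq:v}
v_d=1\,,\quad|v|\leq2\,,\quad\min\{|a\cdot v|,|n\cdot v|\}\geq c_1\,,\quad|D_v\chi|(\R^d_+)\leq\delta\,.
\end{equation}
Then
\[
V\lesssim X:=\frac{\|f\|_2}{\sqrt{\theta+H}}+\frac{\|q\|_1}{\theta+H}\,.
\]
\end{lemma}

\begin{proof}
The implicit constants in this proof are independent of $\delta\in(0,1)$, which is fixed at the end.

\step{0}{Notation and the identity on segments}
Approximating $u$ in $H^1$ and putting the error into $f$, we may assume that $u$ is smooth up to the boundary. We choose Borel representatives for which \eqref{eq:decomp} holds everywhere. Let
\[
S:=\big\{x\in\R^d\colon x_d\in\N_0+(\tfrac H4,\tfrac H2)\big\}\,,
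\]
and note that $S+v\subset S$. Call $\omega\in\R^d$ \emph{admissible} if $|\omega|\leq2$ and $\omega_d>-H/4$. For $x\in S$ and admissible $\omega$, the segment $[x,x+\omega]$ lies in $\R^d_+$, and we set
\[
\Lambda_\omega(x):=\int_0^1\chi(x+t\omega)\d t\,,\qquad J_\omega(x):=\int_0^1(|f|+|q|)(x+t\omega)\d t\,.
\]
Since $\frac{\rm d}{{\rm d}t}u(x+t\omega)\cdot\omega=\ns u(x+t\omega)\omega\cdot\omega$, we have
\begin{equation}\label{eq:segment}
\big|\big(u(x+\omega)-u(x)\big)\cdot\omega-(a\cdot\omega)(n\cdot\omega)\Lambda_\omega(x)\big|\leq4J_\omega(x)\,.
\end{equation}
The left-hand side does not change if an affine map $r$ with $\ns r=0$ is subtracted from $u$.

Lemma \ref{lem:directions} provides a disc $\Gamma\subset n^\perp$ and sets $\Omega^\pm\subset B_1$ of admissible vectors such that
\begin{align}
&|\tau|\leq\tfrac32\,,\ \ \tau_d\geq\tfrac\theta2\quad\forall\tau\in\Gamma\,,\qquad\int_\Gamma|p\cdot\tau|\d\H^{d-1}(\tau)\gtrsim|\pi_np|\quad\forall p\in\R^d\,,\label{eq:Gamma}\\
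&\pm a\cdot\omega>0\,,\ \ |n\cdot\omega|\gtrsim1\,,\ \ |\omega_d|\gtrsim1\quad\forall\omega\in\Omega^\pm\,,\label{eq:Omega1}\\
&\L^d(\Omega^\pm)\gtrsim1\,,\qquad\int_{\Omega^+}|p\cdot\omega|\d\omega\gtrsim|p|\quad\forall p\in\R^d\,.\label{eq:Omega2}
\end{align}
This is the only place where the hypothesis $\beta+H\geq\frac12$ enters. For $x\in S$ we put
\[
J(x):=\int_\Gamma J_\tau(x)\d\H^{d-1}(\tau)+\int_{\Omega^+\cup\Omega^-}J_\omega(x)\d\omega\,.
\]

\step{1}{Few segments in direction $v$ carry half of the inclusion}
We claim that the set $N:=\{x\in S\colon\Lambda_v(x)>0\}$ satisfies
\begin{equation}\label{eq:N}
\L^d(N)\leq H\delta\qquad\text{and}\qquad\int_N\Lambda_v\d x\geq\frac{HV}8\,.
\end{equation}
For $p\in\partial\R^d_+$ and $t>0$ let $\chi_p(t):=\chi(p+tv)$. The map $(p,t)\mapsto p+tv$ has Jacobian $1$. For a.e.\ $p$, the function $\chi_p$ has a finite number $j(p)$ of essential jumps in $(0,\infty)$ and a finite integral $\ell(p)$, and
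\[
\int j\d p=|D_v\chi|(\R^d_+)\leq\delta\,,\qquad\int\ell\d p=V=\delta H\leq\delta\,.
\]
Fix $s\in(\frac H4,\frac H2)$. If $\chi_p$ has positive integral on one of the disjoint intervals $(s+k,s+k+1)$, $k\in\N_0$, then either it jumps in that interval or it equals $1$ a.e.\ there. So there are at most $j(p)+\ell(p)$ such intervals. Integration in $p$ and $s$ gives the first inequality in \eqref{eq:N}.

If $0<\ell(p)<\infty$, then $j(p)\geq1$. Hence $\int_0^s\chi_p\d t\leq s\,j(p)$ for a.e.\ $p$, and $\int\!\int_0^s\chi_p\d t\d p\leq H\delta/2=V/2$. It follows that
\[
\int_N\Lambda_v\d x=\int_{H/4}^{H/2}\int\!\!\int_s^\infty\chi_p(t)\d t\d p\d s\geq\frac H4\cdot\frac V2\,.
\]

\step{2}{Estimate of the error terms}
We show that for every measurable $N'\subset S$ with $\L^d(N')\leq H\delta$,
\begin{equation}\label{eq:errors}
\int_{N'}(J+J_v)\d x\lesssim HX\,.
\end{equation}
Let $\omega$ be admissible. An interval of length at most $2$ meets at most three components of $\N_0+(\frac H4,\frac H2)$. Therefore, for every $y\in\R^d$,
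\[
\L^1\big(\{t\in(0,1)\colon y-t\omega\in S\}\big)\leq\min\Big\{1,\frac H{|\omega_d|}\Big\}\leq\frac{2H}{H+|\omega_d|}\,.
\]
By Fubini's theorem, every Borel function $g\geq0$ satisfies
\[
\int_S\int_0^1g(x+t\omega)\d t\d x\leq\frac{2H}{H+|\omega_d|}\,\|g\|_1\,.
\]
We apply this to $g=|f|^2$, together with the Cauchy--Schwarz inequality, and to $g=|q|$. This gives
\[
\int_{N'}J_\omega\d x\leq(H\delta)^{1/2}\Big(\frac{2H}{H+|\omega_d|}\Big)^{1/2}\|f\|_2+\frac{2H}{H+|\omega_d|}\|q\|_1\,.
\]
Every $\omega\in\Gamma\cup\Omega^+\cup\Omega^-\cup\{v\}$ satisfies $|\omega_d|\gtrsim\theta$, and \eqref{eq:errors} follows.

\step{3}{Averages of the displacement}
Fix $x_0\in S$ and an open cube $Q\subset\R^d_+$ of side $10$ that contains $B_5(x_0)\cap\R^d_+$. Let $\bar u:=u-r$, with $r$ as in \eqref{eq:KP}. By \eqref{eq:decomp},
\begin{equation}\label{eq:m}
\int_Q\big(|\bar u|+|\ns\bar u|\big)\d x\lesssim m:=V+\|f\|_2+\|q\|_1\,.
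\end{equation}
Let $x\in\{x_0,x_0+v\}\subset S$. We claim that also
\begin{equation}\label{eq:trace}
\int_\Gamma|\bar u(x+\tau)|\d\H^{d-1}(\tau)\lesssim m\,.
\end{equation}
Indeed, for $\tau\in\Gamma$ and $\omega\in\Omega^+$, the segment $[x+\tau,x+\tau+\omega]$ lies in $Q$. The inequality $|g(0)|\leq\int_0^1(|g|+|g'|)\d t$ then gives
\[
|\bar u(x+\tau)\cdot\omega|\leq\int_0^1\big(|\bar u|+|\ns\bar u|\big)(x+\tau+t\omega)\d t\,.
\]
The map $(\tau,t)\mapsto x+\tau+t\omega$ is injective with Jacobian $|n\cdot\omega|\gtrsim1$. So the integral of the right-hand side over $\tau\in\Gamma$ is $\lesssim m$. Integrating over $\omega\in\Omega^+$ and using \eqref{eq:Omega2}, we get \eqref{eq:trace}.

\step{4}{A pointwise bound for the displacement}
With $x$ and $\bar u$ as in Step (3), we prove that
\begin{equation}\label{eq:pointwise}
|\bar u(x)|\lesssim m+J(x)\,.
\end{equation}
For $\tau\in\Gamma$ we have $n\cdot\tau=0$, so \eqref{eq:segment} yields $|\bar u(x)\cdot\tau|\lesssim|\bar u(x+\tau)|+J_\tau(x)$. By \eqref{eq:Gamma} and \eqref{eq:trace},
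\begin{equation}\label{eq:tangential}
|\pi_n\bar u(x)|\lesssim m+J(x)\,.
\end{equation}
For the remaining component, fix the sign for which $\pm\bar u(x)\cdot n\geq0$, and let $\omega\in\Omega^\pm$. The sign of $(a\cdot\omega)(n\cdot\omega)$ is $\sigma:=\pm\operatorname{sgn}(n\cdot\omega)$. Since $\Lambda_\omega\geq0$, \eqref{eq:segment} implies
\[
\sigma\,\bar u(x)\cdot\omega\leq|\bar u(x+\omega)|+4J_\omega(x)\,.
\]
On the other hand, $\sigma\,\bar u(x)\cdot\omega=|n\cdot\omega|\,|\bar u(x)\cdot n|+\sigma\,\pi_n\bar u(x)\cdot\omega$. Hence, by \eqref{eq:Omega1},
\[
|\bar u(x)\cdot n|\lesssim|\pi_n\bar u(x)|+|\bar u(x+\omega)|+J_\omega(x)\,.
\]
We integrate over $\omega\in\Omega^\pm$. As $x+\Omega^\pm\subset Q$, the estimate \eqref{eq:pointwise} follows from \eqref{eq:Omega2}, \eqref{eq:m} and \eqref{eq:tangential}.

\step{5}{Conclusion}
By \eqref{eq:segment} with $\omega=v$, together with \eqref{eq:v} and \eqref{eq:pointwise},
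\[
\Lambda_v(x_0)\lesssim|\bar u(x_0)|+|\bar u(x_0+v)|+J_v(x_0)\lesssim m+J(x_0)+J(x_0+v)+J_v(x_0)\,.
\]
The last expression does not depend on the choice of $Q$ and $r$. We integrate over $x_0\in N$, using \eqref{eq:N}, and \eqref{eq:errors} for $N'=N$ and $N'=N+v$. This gives $HV\lesssim H\delta m+HX$. Since $\theta+H\leq2$, we have $m\lesssim V+X$. Thus $V\leq C(\delta V+X)$ with a universal $C\geq1$, and it suffices to take $\delta:=1/(2C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By scaling we may assume that $L=1$, so that $V=\lambda$. If $c_0\leq\delta/2$ is small enough, the isoperimetric inequality gives $V\leq\delta$. In particular $\lambda<1$ and $H:=V/\delta\in[\lambda,1]$. Set
\[
\eta:=\max\{\beta,H\}\in(0,1]\,,\qquad A:=\operatorname{diag}(1,\dots,1,\eta)\,,\qquad K:=|Aa|\,|An|\,.
\]
Since $\theta\leq\beta\leq\eta$, both $|Aa|$ and $|An|$ lie in $[\eta,\sqrt2\eta]$. Define $\tilde a:=Aa/|Aa|$, $\tilde n:=An/|An|$ and, on $\R^d_+$,
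\[
\tilde\chi:=\chi\circ A\,,\quad\tilde u:=K^{-1}A(u\circ A)\,,\quad\tilde f:=K^{-1}A(f\circ A)A\,,\quad\tilde q:=K^{-1}A(q\circ A)A\,.
\]
These satisfy \eqref{eq:decomp}. Marking the corresponding quantities with a tilde, we have
\begin{gather*}
\tilde V=\frac V\eta\,,\qquad\tilde H=\frac H\eta\leq1\,,\qquad\tilde\theta\geq\frac\theta{\sqrt2\eta}\,,\qquad\tilde\beta\geq\frac\beta{\sqrt2\eta}\,,\\
\|\tilde f\|_2\leq\eta^{-5/2}\|f\|_2\,,\qquad\|\tilde q\|_1\leq\eta^{-3}\|q\|_1\,.
\end{gather*}
In particular $\tilde\beta+\tilde H\geq\frac12$.

Let $v$ be given by Lemma \ref{lem:directions}(i) for $a$ and $n$, and put $\tilde v:=\eta A^{-1}v$. Then $\tilde v_d=1$, $|\tilde v|\leq2$ and $|\tilde a\cdot\tilde v|=\eta|a\cdot v|/|Aa|\geq c_1$. In the same way $|\tilde n\cdot\tilde v|\geq c_1$. Since $A\tilde v=\eta v$ and $\det A=\eta$,
\[
|D_{\tilde v}\tilde\chi|(\R^d_+)=|D_v\chi|(\R^d_+)\leq2c_0\leq\delta\,.
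\]
So Lemma \ref{lem:core} applies. After multiplication by $\eta$, it gives
\[
V\lesssim\frac{\|f\|_2}{\eta\sqrt{\theta+H}}+\frac{\|q\|_1}{\eta(\theta+H)}\lesssim\frac{\|f\|_2}{(\beta+\lambda)\sqrt{\theta+\lambda}}+\frac{\|q\|_1}{(\beta+\lambda)(\theta+\lambda)}\,.
\]
By \eqref{eq:hyp} the last term is at most $c_0V$, and it can be absorbed if $c_0$ is small. Squaring and recalling that $V=\lambda$, we obtain the claim.
\end{proof}

\section{Proof of Theorems \ref{thm:grad} and \ref{thm:sym} for compatible wells}\label{sec:compatible}

In this section $\varrho=0$. By \eqref{eq:target}, we have to show that both infima are of order $\eps L_*^{d-1}$.

\subsection{The lower bound}\label{sec:lb}
Let $(u,\chi)\in\mathcal A_{e_d}(V)$. If $|D\chi|(\R^d_+)>c_0L_*^{d-1}$, the interfacial energy alone gives the bound, so assume the opposite.

For $F=\kappa\,a\odot n$ we apply Proposition \ref{prop:lower} to $u/\kappa$, with $q=0$ and $L=L_*$. We find that $\lambda_*<1$ and, by \eqref{eq:balance},
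\[
\|\ns u-\chi F\|_2^2\gtrsim\kappa^2V\psi(\lambda_*)\sim\eps L_*^{d-1}\,.
\]
In the setting of Theorem \ref{thm:grad} we have $F=\kappa\,b_1\otimes n$. The map $\hat u:=(u\cdot b_1)e_1$ satisfies
\[
|\ns\hat u-\chi\kappa\,e_1\odot n|\leq|\nabla u-\chi F|\,.
\]
The previous case applies to $\hat u$ with $a=e_1$, for which indeed $\beta=1$.\qed

\subsection{The upper bound}\label{sec:ub}
One construction serves for all three energies.

\begin{proposition}\label{prop:upper}
Let $b\in\R^d$, $n\in\S^{d-1}$, $\theta:=|\pi_{e_d}n|$, $V>0$, $\lambda\in(0,1]$ and $L:=(V/\lambda)^{1/d}$. There are $(u,\chi)\in\mathcal A_{e_d}(V)$ and a set $T\subset\R^d_+$ with
\[
|D\chi|(\R^d_+)\lesssim L^{d-1}\,,\qquad\L^d(T)\lesssim(\theta+\lambda)L^d\,,
\]
such that $G:=\nabla u-\chi\,b\otimes n$ vanishes a.e.\ outside $T$ and satisfies a.e.
\begin{equation}\label{eq:G}
|G|\lesssim\lambda|b|\,,\qquad|\sym G|\lesssim\lambda\big(|\pi_nb|+(\theta+\lambda)|b|\big)\,.
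\end{equation}
\end{proposition}

\begin{proof}
We may assume that $L=1$ and, changing the signs of both $b$ and $n$ if necessary, that $n\cdot e_d\geq0$. Write $x=y+zn$ with $y\in n^\perp$ and $z\in\R$.

\smallskip
\textbf{The inclusion.} Fix a smooth radial function $\phi\geq0$ on $n^\perp$ with compact support in the open unit ball and integral $1$. Let $h:=\lambda\phi$ and $M:=\{|z|<h(y)\}$, and let $\chi$ be the indicator function of $M\cap\R^d_+$. Since $M=-M$, we have $\|\chi\|_1=\int h=\lambda=V$. The boundary of $M$ lies in two graphs of bounded slope over the unit ball, so $|D\chi|(\R^d_+)\lesssim1$.

\smallskip
\textbf{The displacement.} The function
\[
W(y,z):=\tfrac12\big(h(y)-z\big)_+^2-\tfrac12\big(-h(y)-z\big)_+^2
\]
belongs to $C^{1,1}_{\rm loc}$, and vanishes for $|y|\geq1$ and for $z\geq h(y)$. Direct differentiation shows that $\partial_z^2W$ is the indicator function of $M$, and that
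\begin{equation}\label{eq:W}
|\partial_zW|+|\nabla_y\partial_zW|\lesssim\lambda\,,\qquad|\nabla_yW|+|\nabla_y^2W|\lesssim\lambda(\lambda+|z|)\,.
\end{equation}
Let $u_0:=(\partial_zW)\,b-(b\cdot n)\nabla_yW$. With $g:=\nabla_y\partial_zW$, we have in $\R^d_+$
\begin{equation}\label{eq:u0}
\nabla u_0-\chi\,b\otimes n=\pi_nb\otimes g+(b\cdot n)(n\otimes g-g\otimes n)-(b\cdot n)\nabla_y^2W\,.
\end{equation}
The middle term on the right is skew-symmetric. Finally, let $R:=2+\max\phi$ and
\[
u:=\zeta(z)u_0\,,\qquad\zeta(z):=\min\{1,(z+R+1)_+\}\,.
\]
Then $u$ is Lipschitz with bounded support, and $\zeta=1$ on $M$.

\smallskip
\textbf{The estimates.} The field $G$ vanishes a.e.\ outside
\[
T:=\{x\in\R^d_+\colon|y|<1\,,\ -R-1<z<\lambda\max\phi\}\,.
\]
On $T$ we have $0<x_d\leq z\,n\cdot e_d+\theta$. If $n\cdot e_d\geq\frac12$, this gives $z>-2\theta$, and so $\zeta=1$ on $T$. If $n\cdot e_d<\frac12$, then $\theta\sim1$, and the additional term in $\nabla u$ is bounded by $|\zeta'||u_0|\lesssim\lambda|b|\lesssim\lambda\theta|b|$. In both cases $|z|\lesssim\theta+\lambda$ on $T$. This gives the bound on $\L^d(T)$ and, by \eqref{eq:W} and \eqref{eq:u0}, the bounds \eqref{eq:G}.
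\end{proof}

We use the proposition with $\lambda=\lambda_*$. For Theorem \ref{thm:grad} we take $b=\kappa b_1$, and obtain
\[
\|G\|_2^2\lesssim\kappa^2V\lambda_*(\theta+\lambda_*)\leq\kappa^2V\psi(\lambda_*)\,.
\]
For Theorem \ref{thm:sym} we take $b=\kappa a$. The triangle inequality for the sine of the angle between lines gives $|\pi_na|\leq\theta+\beta\leq2\beta$, and hence
\[
\|\sym G\|_2^2\lesssim\kappa^2\lambda_*^2(\beta+\lambda_*)^2(\theta+\lambda_*)L_*^d=\kappa^2V\psi(\lambda_*)\,.
\]
By \eqref{eq:balance}, the total energy is $\lesssim\eps L_*^{d-1}$ in both cases.\qed

\section{Proof of Theorems \ref{thm:grad} and \ref{thm:sym} for general wells}\label{sec:incompatible}

We show that incompatibility costs at least a multiple of $\varrho^2V$. Because of the free boundary, this does not follow from the Fourier representation used in the bulk. For instance, in a half-plane $\chi I$ is a symmetrised gradient for every harmonic function $\chi$. The proof therefore has to use that $\chi$ takes only two values.

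\begin{lemma}\label{lem:planar}
Let $\Omega\subset\R^2$ be a half-plane or the whole plane, $u\in H^1(\Omega;\R^2)$ and $\chi\in L^1(\Omega;\{0,1\})$. Then $\int_\Omega\chi\d x\lesssim\int_\Omega|\ns u-\chi I|^2\d x$.
\end{lemma}

\begin{proof}
It suffices to treat $\Omega=\R^2_+$. Let $V:=\|\chi\|_1$ and $f:=\ns u-\chi I$, extended by zero to $\R^2$. Define $\varphi\in L^2(\R^2)$ by its Fourier transform,
\[
\hat\varphi(k):=|k|^{-2}\big(k_2^2\hat f_{11}+k_1^2\hat f_{22}-2k_1k_2\hat f_{12}\big)\,,
\]
so that $\|\varphi\|_2\leq\|f\|_2$. The compatibility condition for $\ns u$ reads
\[
\Delta\chi+\partial_{22}f_{11}+\partial_{11}f_{22}-2\partial_{12}f_{12}=0\quad\text{in }\R^2_+\,.
\]
Thus $w:=\chi+\varphi$ is harmonic in $\R^2_+$. By interior estimates,
\[
|w(x)|^2+x_2^2|\nabla w(x)|^2\lesssim x_2^{-2}\int_{B_{x_2/2}(x)}w^2\d y\,.
\]
Hence $w\to0$ as $x_2\to\infty$ and, by Fubini's theorem, $\|x_2\nabla w\|_2\lesssim\|w\|_2\leq\sqrt V+\|f\|_2$.

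We now use a Modica--Mortola type argument. Let $\Psi(t):=\int_0^t(\min\{s,1-s\})_+\d s$. Then $\Psi$ is nonnegative and nondecreasing, and $\Psi(\frac12)=\frac18$. Also $\Psi'(w)\leq\dist(w,\{0,1\})\leq|\varphi|$. Integrating along vertical lines, we find
\[
\int_{\R^2_+}\Psi(w)\d x\leq\int_{\R^2_+}x_2\,\Psi'(w)|\partial_2w|\d x\lesssim\|f\|_2\big(\sqrt V+\|f\|_2\big)\,.
\]
Where $\chi=1$, either $w\geq\frac12$ or $|\varphi|\geq\frac12$. Therefore
\[
V\leq8\int_{\R^2_+}\Psi(w)\d x+4\|\varphi\|_2^2\lesssim\|f\|_2\sqrt V+\|f\|_2^2\,,
\]
and Young's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prop:incompatible}
Let $(u,\chi)\in\mathcal A_{e_d}(V)$. Then $\|\ns u-\chi F\|_2^2\gtrsim\varrho^2V$ in the setting of Theorem \ref{thm:sym}, and $\|\nabla u-\chi F\|_2^2\gtrsim\varrho^2V$ in the setting of Theorem \ref{thm:grad}.
\end{proposition}

\begin{proof}
Let $F$ be symmetric with $\varrho>0$. Replacing $(u,F)$ by $(-u,-F)$ if necessary, we may assume that $\varrho=\gamma_2$. The linear map $B\colon\R^2\to\R^d$ given by
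\[
By:=\sqrt{\gamma_2/\gamma_1}\,y_1p_1+y_2p_2
\]
has operator norm $1$, and $B^tFB=\gamma_2I$. For $x_0$ orthogonal to $p_1$ and $p_2$, the set $\Omega_{x_0}:=\{y\colon x_0+By\in\R^d_+\}$ is empty, a half-plane or the plane. For a.e.\ $x_0$, Lemma \ref{lem:planar} applies to $y\mapsto\gamma_2^{-1}B^tu(x_0+By)$ and $y\mapsto\chi(x_0+By)$. It gives
\[
\gamma_2^2\int_{\Omega_{x_0}}\chi(x_0+By)\d y\lesssim\int_{\Omega_{x_0}}|\ns u-\chi F|^2(x_0+By)\d y\,.
\]
We integrate over $x_0$ (there is nothing to integrate if $d=2$). The same Jacobian appears on both sides, and the first claim follows.

For the second claim, let $O:=\sum_in_i\otimes b_i$, which is orthogonal. The matrix $OF=\sum_is_i\,n_i\otimes n_i$ is symmetric with second eigenvalue $s_2$, and $|\ns(Ou)-\chi OF|\leq|\nabla u-\chi F|$. So the first claim applies.
\end{proof}

We can now finish the proofs. In the setting of Theorem \ref{thm:sym}, let $F_0:=\kappa\,a\odot n$, so that $|F-F_0|\lesssim\varrho$. By the triangle inequality and Proposition \ref{prop:incompatible}, every admissible pair satisfies
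\[
\|\ns u-\chi F\|_2^2\sim\|\ns u-\chi F_0\|_2^2+\varrho^2V\,.
\]
We add the interfacial energy and take the infimum. By Section \ref{sec:compatible} applied to $F_0$, the quantity $E^{\rm sym}_\eps(V)$ is comparable to \eqref{eq:target}. The same argument with $\nabla u$ and $F_0:=s_1b_1\otimes n_1$ proves Theorem \ref{thm:grad}.\qed

\section{Proof of Theorem \ref{thm:nl}}\label{sec:nonlinear}

Condition \eqref{eq:small} implies $\kappa\leq\frac14$ and $\kappa\leq\beta+\lambda_*$. Write $U_\chi:=(I+2\chi F)^{1/2}$ and
\[
\E_{\rm el}:=\int_{\R^d_+}\dist^2\big(I+\nabla u,SO(d)U_\chi\big)\d x\,.
\]
By Theorem \ref{thm:sym}, we have to show that $E^{\rm nl}_\eps(V)\sim\eps L_*^{d-1}$.

\subsection{The lower bound}
We use the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}: for every cube $Q$ and $w\in H^1(Q;\R^d)$,
\[
\min_{R\in SO(d)}\|\nabla w-R\|_{L^2(Q)}\lesssim\|\dist(\nabla w,SO(d))\|_{L^2(Q)}\,.
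\]
Let $(u,\chi)\in\mathcal A_{e_d}(V)$, and apply this to $w(x)=x+u(x)$ on cubes $Q$ exhausting $\R^d_+$. Since $|U_\chi-I|\lesssim\kappa\chi$, the squared $L^2(Q)$-distance of $\nabla u$ from its mean over $Q$ is $\lesssim\E_{\rm el}+\kappa^2V$. These means tend to zero because $\nabla u\in L^2$. By Fatou's lemma,
\begin{equation}\label{eq:rigidity}
\|\nabla u\|_2^2\lesssim\E_{\rm el}+\kappa^2V\,.
\end{equation}
Choose a measurable field of rotations $R(x)$ that attains the distance in $\E_{\rm el}$. Put $Y:=RU_\chi-I$ and $Z:=\nabla u-Y$, so that $\|Z\|_2^2=\E_{\rm el}$. From $(I+Y)^t(I+Y)=I+2\chi F$ we obtain
\[
\ns u=\chi F+\sym Z-\tfrac12Y^tY\,.
\]
Thus $u/\kappa$ satisfies \eqref{eq:decomp} with $f:=\kappa^{-1}\sym Z$ and $q:=-(2\kappa)^{-1}Y^tY$.

As in Subsection \ref{sec:lb}, we may assume that $|D\chi|(\R^d_+)\leq c_0L_*^{d-1}$. The isoperimetric inequality then gives $\lambda_*<1$, as in the proof of Proposition \ref{prop:lower}. By \eqref{eq:balance}, it suffices to show that $\E_{\rm el}\gtrsim\kappa^2V\psi(\lambda_*)$. This is clear if $\E_{\rm el}\geq\kappa^2V$. Otherwise, by \eqref{eq:rigidity},
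\[
\|q\|_1\leq\kappa^{-1}\big(\|\nabla u\|_2^2+\|Z\|_2^2\big)\lesssim\kappa V\,.
\]
If $c_*$ is small enough, \eqref{eq:small} then implies \eqref{eq:hyp} with $L=L_*$. Proposition \ref{prop:lower} gives $\E_{\rm el}\geq\kappa^2\|f\|_2^2\gtrsim\kappa^2V\psi(\lambda_*)$.

\subsection{The upper bound}
Let
\[
t:=1+\kappa\,a\cdot n-\sqrt{(1+\kappa\,a\cdot n)^2-\kappa^2}\,,\qquad b:=\kappa a-tn\,.
\]
Then $0\leq t\lesssim\kappa^2$, $|b|^2=2t$, $1+b\cdot n>0$ and $|\pi_nb|\leq2\kappa\beta$. Consequently $B_\chi:=I+\chi\,b\otimes n$ has positive determinant and $B_\chi^tB_\chi=I+2\chi F$, that is, $B_\chi\in SO(d)U_\chi$.

Take $(u,\chi)$ from Proposition \ref{prop:upper} with this $b$ and $\lambda=\lambda_*$, and let $K:=G-\sym G$. Since $I+\nabla u=B_\chi+G$ and $e^K\in SO(d)$, the bounds \eqref{eq:G} give
\begin{align*}
\dist\big(I+\nabla u,SO(d)U_\chi\big)&\leq|B_\chi+G-e^KB_\chi|\lesssim|\sym G|+\kappa|G|+|G|^2\\
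&\lesssim\kappa\lambda_*(\beta+\lambda_*+\kappa)\lesssim\kappa\lambda_*(\beta+\lambda_*)
\end{align*}
on $T$, and the distance vanishes outside $T$. Hence $\E_{\rm el}\lesssim\kappa^2V\psi(\lambda_*)$, and we conclude by \eqref{eq:balance}.\qed

\begin{remark}
The upper bound uses only that $\kappa\leq\frac14$ and $\kappa\lesssim\beta+\lambda_*$. The full strength of \eqref{eq:small} is needed to absorb the quadratic term $q$ in the lower bound, and we do not know whether it can be dispensed with. In particular, for fixed $F$ with $\theta=0$, Theorem \ref{thm:nl} does not cover the limit $V\to\infty$.
\end{remark}

\appendix

\section{The choice of directions}\label{sec:directions}

\begin{lemma}\label{lem:directions}
Let $a,n\in\S^{d-1}$, $\theta:=|\pi_{e_d}n|$ and $\beta:=|\pi_{e_d}a|$.
\begin{itemize}
\item[(i)] There is $v\in\R^d$ with $v_d=1$, $|v|\leq2$ and $\min\{|a\cdot v|,|n\cdot v|\}\geq2c_1$, where $c_1>0$ is universal.
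\item[(ii)] There is a disc $\Gamma\subset n^\perp$ satisfying \eqref{eq:Gamma}.
\item[(iii)] If $H\in(0,1]$ and $\beta+H\geq\frac12$, there are open sets $\Omega^\pm\subset B_1\cap\{\omega_d>-H/4\}$ satisfying \eqref{eq:Omega1} and \eqref{eq:Omega2}.
\end{itemize}
\end{lemma}

\begin{proof}
In a Euclidean space of dimension $d-1$ or $d$, a slab of width $t$ meets the ball of radius $2$ in a set of measure $\lesssim t$. Consequently, if $\Sigma$ is a subset of this ball of measure $\gtrsim1$, then
\begin{equation}\label{eq:slab}
\int_\Sigma|p\cdot\omega|\d\omega\gtrsim|p|\quad\text{for every vector }p\text{ of that space.}
\end{equation}

(i) We look for $v=e_d+v'$ with $v'$ in the unit ball of $e_d^\perp$. Let $p\in\S^{d-1}$ and $0<t\leq\frac13$. If $|\pi_{e_d}p|\geq\frac12$, the condition $|p\cdot v|<t$ confines $v'$ to a slab of width at most $4t$. Otherwise $|p\cdot v|\geq(\sqrt3-1)/2>t$ for every $v'$. So for a small universal $t$, the two sets excluded by $p=a$ and $p=n$ do not cover the ball.

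(ii) Since $|\pi_ne_d|=\theta$, there is a unit vector $\tau_0\in n^\perp$ with $\pi_ne_d=\theta\tau_0$. Let $\Gamma:=\{\tau\in n^\perp\colon|\tau-\tau_0|<\frac12\}$. Then $\tau_d=\theta\,\tau\cdot\tau_0\geq\theta/2$ on $\Gamma$, and \eqref{eq:slab} gives the integral bound.

(iii) Consider the sets $\{\omega\in B_1\colon\pm a\cdot\omega>0,\ \omega_d>-H/4\}$. If $H\geq\frac14$, each of them contains half of $B_{1/16}$. Otherwise $\beta\geq\frac14$, and each contains the part of $B_1$ in the wedge $\{\pm a\cdot\omega>0,\ \omega_d>0\}$. The opening angle of this wedge is
\[
\pi-\angle(\pm a,e_d)\geq\sin\angle(\pm a,e_d)=\beta\,.
\]
In either case both sets have measure $\gtrsim1$. We obtain $\Omega^\pm$ by removing from them the slabs $\{|\omega_d|\leq t\}$ and $\{|n\cdot\omega|\leq t\}$, with a small universal $t$. The integral bound again follows from \eqref{eq:slab}.
\end{proof}

\end{document}
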